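\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\let\scr=\mathcal
\let\into=\hookrightarrow
\let\epsilon=\varepsilon
\let\emptyset=\varnothing
\def\A{\mathbb A}
\def\P{\mathbb P}
\def\1{\mathbf 1}
\def\ph{\mathord-}
\def\id{\mathrm{id}}
\def\K{\mathrm K}
\def\MS{\mathrm{MS}}
\def\Sm{\mathrm{Sm}}
\def\Sp{\mathrm{Sp}}
\def\Th{\mathrm{Th}}
\def\Map{\mathrm{Map}}
\def\Pic{\mathrm{Pic}}
\def\Pair{\mathrm{Pair}}
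\def\gys{\mathrm{gys}}
\def\ev{\mathrm{ev}}

\title{A short proof of Atiyah duality for motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Annala, Hoyois, and Iwasa that smooth projective morphisms of derived schemes satisfy ambidexterity and Atiyah duality in non-$\A^1$-invariant motivic spectra. Like the original proof, it starts from Tang's Gysin maps, but from there on it involves no induction, no blowups, and no reduction to projective space. We show that ambidexterity can be checked locally on the source, by means of a fundamental class whose coefficients need not be invertible. The Gysin map of a Segre embedding is such a class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\MS_S$ be the $\infty$-category of non-$\A^1$-invariant motivic spectra over a derived scheme $S$, due to Annala, Hoyois, and Iwasa \cite{AI,AHI1}. The purpose of this paper is to give a simpler proof of their duality theorem \cite[Theorem 1.1]{AHI2}:

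\begin{theorem}\label{thm:main}
The following hold for every smooth and locally projective morphism of derived schemes $f\colon X\to S$.
\begin{enumerate}
\item \textnormal{(Ambidexterity, Theorem~\ref{thm:ambi})} The Gysin map of the diagonal of $f$ induces an isomorphism between the functors $f_\sharp\Sigma^{-\Omega_f}$ and $f_*$ from $\MS_X$ to $\MS_S$.
\item \textnormal{(Atiyah duality, Corollary~\ref{cor:atiyah})} If $\xi\in\K(X)$, then $\Th_X(\xi)$ and $\Th_X(-\xi-\Omega_f)$ are dualizable in $\MS_S$ and dual to each other.
\end{enumerate}
\end{theorem}

The isomorphism and the duality pairing that we obtain are those of \cite{AHI2}.

For $\A^1$-invariant spectra there are two standard approaches to this theorem. That of Ayoub \cite{Ayoub} and R\"ondigs \cite{Rondigs} treats $\P^n$ by induction on $n$. That of Hoyois \cite[Section 5.3]{Hoyois} writes down the unit of the adjunction, using a Pontryagin--Thom collapse map due to Voevodsky \cite[Section 2]{Voevodsky}. The proof in \cite{AHI2}, which is also the one reviewed in \cite[Section 4.1]{Six}, takes the first approach. Its induction step requires Gysin cofiber sequences with virtual twists, which come from a study of blowups of projective bundles \cite[Section 4]{AHI2}, and a compatibility of these sequences with duality \cite[Proposition 3.4]{AHI2}. Two more arguments lead from duality to ambidexterity for $\P^n$, and from $\P^n$ to its smooth closed subschemes. A recent preprint of Zhang \cite[Theorem C]{Zhang} treats all proper morphisms, by a much longer route through framed correspondences and a six-functor formalism.

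We take the second approach, which was set aside in \cite[Remark 1.2]{AHI2} because of its dependence on $\A^1$-invariance. Voevodsky's construction has two steps. The first produces a map $\eta\colon T\to f_\sharp L$, where $T$ is a sphere and $L$ is a certain cofiber over $X$. The second identifies the target with a Thom space, using purity and $\A^1$-invariance. Given the Gysin maps of Tang \cite{Tang}, the first step makes sense in $\MS_S$. Our observation is that \emph{the second step is unnecessary}: one never has to know what $L$ is. The proof runs as follows:
\begin{itemize}
\item The Gysin map of the diagonal defines a transformation $\alpha\colon f_\sharp\to f_*\Sigma^{\Omega_f}$, and it assigns to $\eta$ a \emph{local degree} $u\colon f^*T\to\Sigma^{\Omega_f}L$. If $u$ has a retraction over an open $U\subset X$, then $\alpha$ is an isomorphism on all smooth $X$-schemes lying over $U$ (Proposition~\ref{prop:criterion}).
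\item For $X\subset\P^n$, the Segre embedding of $X\times\P^n$ gives a map $\eta$ whose local degree has a retraction over each standard affine chart. The retraction is the Gysin map of a point (Proposition~\ref{prop:segre}).
\item The smooth schemes lying over these charts generate $\MS_X$, so $\alpha$ is an isomorphism (Theorem~\ref{thm:ambi}).
\end{itemize}
The external inputs are the basic formalism of $\MS$ and Tang's theorem. Both are stated in Section~\ref{sec:background}, and both are also inputs to \cite{AHI2}. We use no result proved in that paper.

\begin{remark}
The construction of $\alpha$ and Lemma~\ref{lem:base} are taken from \cite[Constructions 2.6 and 5.3, Proposition 2.9]{AHI2}, and we include the details. When $u$ is an isomorphism on all of $X$, Proposition~\ref{prop:criterion} is a familiar kind of duality criterion; compare \cite{Zavyalov}. The use of symmetry in its proof follows the proof of \cite[Theorem 5.9]{AHI2}, and the idea of producing a left and a right inverse separately appears in \cite[Proposition 1.7.16]{Ayoub} and \cite[Proposition 5.7]{AHI2}. Working locally on $X$ is modeled on the Mayer--Vietoris proof of Poincar\'e duality for manifolds. What is new here is that a local retraction of $u$ is enough, and that Voevodsky's geometry supplies one directly.
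\end{remark}

\subsection*{Conventions and notation}
All schemes and fiber products are derived, and $\Sm_S$ is the $\infty$-category of smooth $S$-schemes. A morphism $X\to S$ is \emph{locally projective} if, Zariski-locally on $S$, it factors through a closed immersion $X\into\P^n_S$; this includes the projective morphisms of \cite{AHI2}.

Let $\scr P_S$ be the $\infty$-category of Nisnevich sheaves of spectra on $\Sm_S$ satisfying elementary blowup excision, so that $\MS_S=\scr P_S[(\P^1)^{-1}]$. The image of $W\in\Sm_S$ in $\MS_S$ is written $W_+$, and $W/W'$ is the cofiber of $W'_+\to W_+$. A \emph{suspension spectrum} is the image in $\MS_S$ of a pointed presheaf on $\Sm_S$. An example is the Thom space $\Th_W(\scr E)=\P(\scr E\oplus\scr O)/\P(\scr E)$ of a finite locally free sheaf $\scr E$ on $W$, where $\P(\scr E)$ classifies invertible quotients of $\scr E$. The conormal sheaf of $Z\into Y$ is $\scr N_{Z/Y}$. Pullbacks of sheaves are left implicit.

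For morphisms $a$ and $b$ with the same source, $a\sim b$ means that $b\simeq\theta\circ a$ for some isomorphism $\theta$. In this case $a$ has a retraction if and only if $b$ does.

\section{Background on motivic spectra and Gysin maps}
\label{sec:background}

We use the following basic properties of motivic spectra \cite{AI,AHI1}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:functors} The assignment $S\mapsto\MS_S$ is a Zariski sheaf of stable presentably symmetric monoidal $\infty$-categories. If $f$ is smooth, then $f^*$ has a left adjoint $f_\sharp$, which sends $W_+$ to $W_+$ and satisfies base change and the projection formula. By adjunction, the right adjoint $f_*$ of any $f^*$ commutes with restriction to open subschemes of the base.
\item\label{M:thom} Thom spaces over $S$ are invertible, and $\scr E\mapsto\Th_S(\scr E)$ extends to a symmetric monoidal functor $\K(S)\to\Pic(\MS_S)$ compatible with pullback \cite[Sections 3 and 7]{AHI1}. Tensoring with the image of $\xi$ is denoted by $\Sigma^\xi$. For $f\colon X\to S$ smooth and $\xi\in\K(X)$, one sets $\Th_X(\xi)=f_\sharp\Sigma^\xi\1_X$.
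\item\label{M:universal} For any $X\to S$, the universal property of inverting $\P^1$ gives $\MS_X\simeq\scr P_X\otimes_{\scr P_S}\MS_S$ \cite[Proposition 1.2.2]{AI}. Hence restriction along $\Sm_X\to\MS_X$ is fully faithful as a functor from colimit-preserving $\MS_S$-linear functors to $\Sm_S$-linear functors.
\item\label{M:compact} If $S$ is qcqs, the objects $\Sigma_{\P^1}^{-m}W_+$ with $m\geq0$ and $W\in\Sm_S$ finitely presented are compact generators of $\MS_S$. Indeed, on such schemes both Nisnevich descent and blowup excision are conditions on finite limits, and $\P^1$ is compact. It follows that $f_*$ preserves colimits for every morphism $f$ between qcqs schemes.
\end{enumerate}

A \emph{pair} over $S$ is a closed immersion $Z\into Y$ in $\Sm_S$, and a \emph{triple} is a sequence of two such immersions. Morphisms of pairs and of triples are diagrams of cartesian squares. The $\infty$-category $\Pair_S$ of pairs is a module over $\Sm_S$ by taking products.

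\begin{theorem}[Tang]\label{thm:tang}
\leavevmode
\begin{enumerate}
\item \textnormal{(Naturality)} There is an $\Sm_S$-linear natural transformation
\[
\gys\colon Y_+\to\Th_Z(\scr N_{Z/Y})
\]
of functors $\Pair_S\to\MS_S$, compatible with base change in $S$. For $\scr E$ finite locally free on $Y$, the \emph{$\scr E$-twisted Gysin map} $\Th_Y(\scr E)\to\Th_Z(\scr E+\scr N_{Z/Y})$ is defined by applying $\gys$ to the pullbacks of $Z\into Y$ to $\P(\scr E)$ and $\P(\scr E\oplus\scr O)$ and passing to cofibers.
\item \textnormal{(Composition)} For a triple $Z\into Y\into Q$, the composite
\[
Q_+\xrightarrow{\gys}\Th_Y(\scr N_{Y/Q})\xrightarrow{\gys}\Th_Z(\scr N_{Y/Q}+\scr N_{Z/Y})
\]
is homotopic to the Gysin map of $Z\into Q$ followed by an isomorphism. The isomorphism and the homotopy are natural in the triple.
\item \textnormal{(Normalization)} For $\scr E$ finite locally free on $S$, the morphism of pairs from $\emptyset\into\P(\scr E)$ to the zero section $S\into\P(\scr E\oplus\scr O)$ induces an isomorphism
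\[
\gys\colon\P(\scr E\oplus\scr O)/\P(\scr E)\to\Th_S(\scr E).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Construction 3.1, Remark 3.6, and Theorem 3.9]{Tang} for (i), \cite[Proposition 3.14 and Theorem 3.17]{Tang} for (ii), and \cite[Theorem 3.10]{Tang} for (iii). This is a weak form of the statement quoted from Tang in \cite[Theorem 2.3]{AHI2}: we need neither excess intersections nor a description of the isomorphism in (ii).
\end{proof}

\begin{lemma}\label{lem:base}
Let $f\colon X\to S$ be smooth and let $i\colon Z\into Y$ be a pair over $X$. Then $f_\sharp$ takes the Gysin map $\gys_X(i)$ formed over $X$ to the Gysin map $\gys_S(i)$ formed over $S$, naturally in $i$.
\end{lemma}

\begin{proof}
The graphs of the structure maps to $X$ form a natural morphism $i\to i\times_SX$ in $\Pair_X$. By Theorem~\ref{thm:tang}(i), it induces a morphism of arrows $\gys_X(i)\to f^*\gys_S(i)$. The adjoint morphism $f_\sharp\gys_X(i)\to\gys_S(i)$ is the canonical isomorphism on sources and on targets.
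\end{proof}

\section{The trace map and local degrees}
\label{sec:trace}

In this section, $f\colon X\to S$ is smooth and separated, and $\Omega=\Omega_f$. We identify the conormal sheaf of the diagonal $\delta\colon X\into X\times_SX$ with $\delta^*\Omega_{\pi_2}\simeq\Omega$.

\begin{construction}[Trace map]\label{ctr:trace}
For $W\in\Sm_X$, regard $W\times_SX$ as an $X$-scheme via the second factor. The graph
\[
\gamma_W\colon W\into W\times_SX
\]
is a base change of $\delta$, so it is a pair over $X$ with conormal sheaf $\Omega$. The functor $\gamma\colon\Sm_X\to\Pair_X$ is $\Sm_S$-linear, so the Gysin maps of the graphs form an $\Sm_S$-linear transformation $f^*f_\sharp W_+\to\Sigma^\Omega W_+$. By \ref{M:universal}, it extends uniquely to an $\MS_S$-linear transformation
\[
\epsilon\colon f^*f_\sharp\to\Sigma^\Omega
\]
of endofunctors of $\MS_X$. By uniqueness, $\epsilon$ inherits from $\gys$ the compatibility with base change in $S$. We denote its adjoint by
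\[
\alpha\colon f_\sharp\to f_*\Sigma^\Omega.
\]
\end{construction}

For $A,B\in\MS_X$, the projection formula lets us apply $\epsilon$ to either factor of $f_\sharp A\otimes f_\sharp B$:
\begin{align*}
\mu_{A,B}&\colon f_\sharp A\otimes f_\sharp B\simeq f_\sharp(f^*f_\sharp A\otimes B)\xrightarrow{\epsilon_A}f_\sharp(\Sigma^\Omega A\otimes B),\\
\mu'_{A,B}&\colon f_\sharp A\otimes f_\sharp B\simeq f_\sharp(A\otimes f^*f_\sharp B)\xrightarrow{\epsilon_B}f_\sharp(A\otimes\Sigma^\Omega B).
\end{align*}

\begin{lemma}[Symmetry]\label{lem:symmetry}
If $L\in\MS_X$ is a suspension spectrum and $W\in\Sm_X$, then $\mu_{L,W_+}\sim\mu'_{L,W_+}$.
\end{lemma}

\begin{proof}
Suppose first that $L=V_+$ with $V\in\Sm_X$, so that the common source is $(V\times_SW)_+$. By $\Sm_X$-linearity, $\epsilon_{V_+}\otimes W_+$ is the Gysin map over $X$ of the pair $\gamma_V\times_XW$, which is the canonical immersion
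\[
V\times_XW\into V\times_SW.
\]
By Lemma~\ref{lem:base}, $\mu_{V_+,W_+}$ is the Gysin map of this immersion over $S$. The pair $V\times_X\gamma_W$ has the same underlying immersion of $S$-schemes, so $\mu'_{V_+,W_+}$ is this Gysin map too. These identifications are natural in $V$. Since the sources and targets of $\mu$ and $\mu'$ preserve colimits in $L$, they extend to pointed presheaves on $\Sm_X$.
\end{proof}

\begin{definition}
Let $T\in\MS_S$ and $L\in\MS_X$. The \emph{local degree} of a map $\eta\colon T\to f_\sharp L$ is the composite
\[
f^*T\xrightarrow{f^*\eta}f^*f_\sharp L\xrightarrow{\epsilon_L}\Sigma^\Omega L.
\]
\end{definition}

\begin{proposition}[Local criterion for ambidexterity]\label{prop:criterion}
Let $T\in\MS_S$ be invertible, let $L\in\MS_X$ be a suspension spectrum, and let $\eta\colon T\to f_\sharp L$ be a map with local degree $u$. If $w\colon W\to X$ is smooth and $w^*u$ has a retraction, then $\alpha_{W_+}$ is an isomorphism.
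\end{proposition}

\begin{proof}
Put $A=W_+$. Since $(\ph)\otimes A\simeq w_\sharp w^*$, the map $u\otimes A$ has a retraction in $\MS_X$. Let $C=f_*\Sigma^\Omega A$ and let $c\colon f^*C\to\Sigma^\Omega A$ be the counit, so that $\epsilon_A\simeq c\circ f^*\alpha_A$. We obtain a left and a right inverse of $\alpha_A\colon f_\sharp A\to C$ from the cap product with $\eta$:
\[
\beta\colon T\otimes C\xrightarrow{\eta\otimes C}f_\sharp L\otimes C\simeq f_\sharp(L\otimes f^*C)\xrightarrow{f_\sharp(L\otimes c)}f_\sharp(L\otimes\Sigma^\Omega A).
\]

\emph{Left inverse.} The naturality of the projection formula and Lemma~\ref{lem:symmetry} give
\[
\beta\circ(T\otimes\alpha_A)\;\simeq\;\mu'_{L,A}\circ(\eta\otimes f_\sharp A)\;\sim\;\mu_{L,A}\circ(\eta\otimes f_\sharp A)\;\simeq\;f_\sharp(u\otimes A)
\]
as maps out of $T\otimes f_\sharp A\simeq f_\sharp(f^*T\otimes A)$. The last map has a retraction, hence so does $T\otimes\alpha_A$. As $T$ is invertible, so does $\alpha_A$.

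\emph{Right inverse.} This part does not use that $L$ is a suspension spectrum. Since $\epsilon$ is $\MS_S$-linear, we may therefore replace $L$ by $L\otimes f^*T^{-1}$ and assume that $T=\1_S$. As $\Sigma^\Omega$ is invertible, the map
\[
u\otimes\Sigma^\Omega A\colon\Sigma^\Omega A\to\Sigma^\Omega(L\otimes\Sigma^\Omega A)
\]
has a retraction of the form $\Sigma^\Omega r$, with $r\colon L\otimes\Sigma^\Omega A\to A$. Let $s=f_\sharp(r)\circ\beta\colon C\to f_\sharp A$. By the naturality and linearity of $\epsilon$,
\[
\epsilon_A\circ f^*s\;\simeq\;\Sigma^\Omega r\circ(\Sigma^\Omega L\otimes c)\circ(u\otimes f^*C)\;\simeq\;\Sigma^\Omega r\circ(u\otimes\Sigma^\Omega A)\circ c\;\simeq\;c.
\]
Passing to adjoints, we find $\alpha_A\circ s\simeq\id_C$.
\end{proof}

\section{The Pontryagin--Thom collapse map}
\label{sec:collapse}

We now construct a map $\eta$ to which Proposition~\ref{prop:criterion} applies.

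\begin{construction}[Collapse map]\label{ctr:collapse}
Let $Q=\P^m_S$ and let $H\subset Q$ be the hyperplane defined by a linear form $t\in\Gamma(S,\scr O^{m+1})$ that is nonzero at every point of $S$. The object $Q/H\in\MS_S$ depends functorially on $S$. We call a closed immersion $Y\into Q$ \emph{transverse} if both $Y$ and $Y_H=Y\times_QH$ are smooth over $S$. In this case, the morphism of pairs $(Y_H\into H)\to(Y\into Q)$ induces a map between the cofibers of the sources and targets of the two Gysin maps,
\[
\kappa_Y\colon Q/H\to\Th_Y(\scr N_{Y/Q})/\Th_{Y_H}(\scr N_{Y/Q}).
\]
It is compatible with base change in $S$.
\end{construction}

\begin{lemma}\label{lem:collapse}
Let $Y\into Q$ be transverse.
\begin{enumerate}
\item Let $Z\into Y$ be a closed immersion such that $Z\into Q$ is transverse. Then $\kappa_Z\sim g\circ\kappa_Y$, where $g$ is induced on cofibers by the $\scr N_{Y/Q}$-twisted Gysin maps of $Z_H\into Y_H$ and $Z\into Y$.
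\item If $Y\to S$ has a section disjoint from $H$, then $\kappa_Y$ has a retraction.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Theorem~\ref{thm:tang}(ii) to the morphism of triples $(Z_H\into Y_H\into H)\to(Z\into Y\into Q)$ and take cofibers.

(ii) Since $Y$ is separated over $S$, the section is a closed immersion $Z\into Y$ with $Z\simeq S$ and $Z_H=\emptyset$. By (i), it suffices to show that $\kappa_Z$ is an isomorphism. The section is classified by an invertible quotient $\scr O^{m+1}\to\scr L$, and the image of $t$ generates $\scr L$ because $Z_H=\emptyset$. If $\scr E$ is the fiber of this quotient, we get $\scr O^{m+1}\simeq\scr E\oplus\scr Ot$. This identifies $Q$ with $\P(\scr E\oplus\scr O)$, $H$ with $\P(\scr E)$, and $Z$ with the zero section. We conclude by Theorem~\ref{thm:tang}(iii).
\end{proof}

\begin{proposition}[The Segre collapse]\label{prop:segre}
Let $f\colon X\to S$ be smooth, let $X\into\P^n_S$ be a closed immersion over $S$, and let $U_k\subset X$ be the open subscheme where the coordinate $x_k$ is invertible. There exist an invertible object $T\in\MS_S$, a suspension spectrum $L\in\MS_X$, and a map $\eta\colon T\to f_\sharp L$ whose local degree has a retraction over each of $U_0,\dotsc,U_n$.
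\end{proposition}

\begin{proof}
Let $Q=\P^{n^2+2n}_S$, with coordinates $z_{ij}$ for $0\leq i,j\leq n$, and let $H$ be the hyperplane $\sum_iz_{ii}=0$. Consider the Segre embedding
\[
Y=X\times_S\P^n_S\into Q,\qquad z_{ij}=x_iy_j,
\]
and let $\scr N$ be its conormal sheaf. The subscheme $Y_H$ is defined by $\sum_ix_iy_i=0$, so it is a hyperplane bundle in $Y=\P^n_X$. Thus $Y$ and $Y_H$ are smooth \emph{over $X$}, and we can form the suspension spectrum
\[
L=\Th_Y(\scr N)/\Th_{Y_H}(\scr N)\in\MS_X.
\]
In particular, $Y\into Q$ is transverse over $S$. The object $T=Q/H\simeq\Th_S(\scr O^{n^2+2n})$ is invertible, and we set
\[
\eta=\kappa_Y\colon T\to f_\sharp L.
\]

To compute the local degree $u=\epsilon_L\circ f^*\eta$, we work over the base $X$ and consider the closed immersions
\[
\Gamma\xrightarrow{\gamma_Y}Y\times_SX\into Q\times_SX,
\]
where $\Gamma$ denotes $Y$ viewed as an $X$-scheme. Both $\Gamma$ and $Y\times_SX$ are transverse over $X$, as their intersections with $H\times_SX$ are $Y_H$ and $Y_H\times_SX$. By base change, $f^*\eta=\kappa_{Y\times_SX}$. If $P$ is a projective bundle over $Y$, then $\gamma_P$ is the pullback of $\gamma_Y$ to $P\times_SX$. So the value of $\epsilon$ on $\Th_Y(\scr N)$ is by definition the $\scr N$-twisted Gysin map of $\gamma_Y$, and this holds compatibly for $Y_H$. In other words, $\epsilon_L$ is the map $g$ of Lemma~\ref{lem:collapse}(i) for $\Gamma\into Y\times_SX$. That lemma gives
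\[
u\sim\kappa_\Gamma.
\]

Let $e_k\in\P^n$ be the $k$th coordinate point. Over $U_k$, the section $x\mapsto(x,e_k)$ of $\Gamma\to X$ is disjoint from the hyperplane, since $\sum_ix_iy_i$ restricts to $x_k$ on it. By Lemma~\ref{lem:collapse}(ii) over the base $U_k$, the restriction of $\kappa_\Gamma$ to $U_k$ has a retraction, and hence so does that of $u$.
\end{proof}

\section{Ambidexterity and duality}

\begin{theorem}[Ambidexterity]\label{thm:ambi}
If $f\colon X\to S$ is smooth and locally projective, then $\alpha\colon f_\sharp\to f_*\Sigma^{\Omega_f}$ is an isomorphism. Precomposing with $\Sigma^{-\Omega_f}$ gives $f_\sharp\Sigma^{-\Omega_f}\simeq f_*$.
\end{theorem}

\begin{proof}
By \ref{M:functors} and the compatibility of $\epsilon$ with base change, the question is Zariski-local on $S$. So let $S$ be affine and $X$ closed in $\P^n_S$. Let $\scr C\subset\MS_X$ be the full subcategory on which $\alpha$ is an isomorphism. It is closed under shifts and colimits by \ref{M:compact}, and under tensoring with invertible objects of $\MS_S$ because $\epsilon$ is $\MS_S$-linear. By Propositions \ref{prop:criterion} and~\ref{prop:segre}, it contains $W_+$ whenever $W\in\Sm_X$ lies over some $U_k$. By Zariski descent it then contains $W_+$ for all $W\in\Sm_X$, and \ref{M:compact} implies that $\scr C=\MS_X$.
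\end{proof}

\begin{corollary}[Atiyah duality]\label{cor:atiyah}
Let $f\colon X\to S$ be smooth and locally projective, let $A\in\MS_X$ be dualizable, and let $D=f_\sharp\Sigma^{-\Omega_f}A^\vee$. Then $f_\sharp A$ is dualizable with dual $D$, via the pairing
\[
\ev\colon f_\sharp A\otimes D\xrightarrow{\mu'}f_\sharp(A\otimes A^\vee)\to f_\sharp\1_X\to\1_S.
\]
Taking $A=\Sigma^\xi\1_X$ with $\xi\in\K(X)$, we obtain a duality between $\Th_X(\xi)$ and $\Th_X(-\xi-\Omega_f)$.
\end{corollary}

\begin{proof}
For $B,C\in\MS_S$, we have isomorphisms
\begin{align*}
\Map(B,D\otimes C)&\simeq\Map(B,f_\sharp\Sigma^{-\Omega_f}(A^\vee\otimes f^*C))\\
&\simeq\Map(f^*B,A^\vee\otimes f^*C)\\
&\simeq\Map(A\otimes f^*B,f^*C)\\
&\simeq\Map(f_\sharp A\otimes B,C).
\end{align*}
The first and last use the projection formula, the second is Theorem~\ref{thm:ambi}, and the third is the duality between $A$ and $A^\vee$. The second isomorphism applies $f^*$ and composes with $\epsilon$. Since $\epsilon$ is $\MS_S$-linear, the composite therefore sends $\varphi$ to $(\ev\otimes C)\circ(f_\sharp A\otimes\varphi)$. That this map is an isomorphism for all $B$ and $C$ means exactly that $\ev$ is a duality pairing.
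\end{proof}

\end{document}
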